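\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[3--gKdV on $\R^+$: the exact range]{The exact range of well--posedness and smoothing for the generalized KdV of order three on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Dirichlet problem for $u_t+u_{xxx}+(u^4)_x=0$ on the right half line is locally well--posed in $H^s$ if and only if $s\ge-\frac16$. At the scaling exponent $s=-\frac16$, data that are small in the homogeneous norms give global solutions. Below it there is norm inflation. We also prove that the nonlinear part of the solution gains $a$ derivatives for all data if and only if $a\le\min\{3s+\frac12,2s+\frac12,1\}$ and $s+a<\frac72$.
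\end{abstract}

\maketitle

\section{Introduction}

We consider the real--valued generalized Korteweg--de Vries equation of order three (3--gKdV) on the right half line:
\begin{equation}\label{eq}
\begin{cases}
u_t+u_{xxx}+(u^4)_x=0,\quad (x,t)\in\R^+\times\R^+,\\
u(x,0)=u_0(x)\in H^s(\R^+),\\
u(0,t)=g(t)\in H^{\frac{s+1}3}(\R^+).
\end{cases}
\end{equation}
The scaling $u_\lambda(x,t)=\lambda^{2/3}u(\lambda x,\lambda^3t)$ preserves the equation and the $\dot H^{-1/6}\times\dot H^{5/18}$ norm of the data.

Colliander and Kenig \cite{CK} solved \eqref{eq} in $H^{1/12}$. Compaan and Tzirakis \cite{CT} proved local well--posedness for $-\frac16<s<2$, $s\ne\frac12,\frac32$. They also showed that the nonlinear part of the solution gains any $a<\frac14+\min\{0,\frac{3s}2\}$ derivatives. To our knowledge these are the best results on \eqref{eq}. For other powers on the half line, Cavalcante \cite{Ca} recently reached the endpoint $H^{-3/4}$ for KdV, and Cavalcante and Rom\~ao \cite{CR} obtained a gain of $a<\min\{4s,\frac12,\frac32-s\}$ for the quintic equation.

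On the full line, Gr\"unrock \cite{G} proved local well--posedness of 3--gKdV for $s>-\frac16$. The critical case is due to Tao \cite{T}; see also Koch and Marzuola \cite{KM}. For the failure of uniform continuity of the flow, see \cite{BKPSV}. Correia, Oliveira and Silva \cite{COS} proved smoothing on the line of any order $a<\min\{3s+\frac12,s+\frac12,1\}$.

In this paper we find the exact range of both $s$ and $a$ for \eqref{eq}. We first describe the data. The formal time derivatives of $u$ at $t=0$ are
\[
\phi_0=u_0,\qquad \phi_{j+1}=-\phi_j'''-\partial_x\sum_{i_1+\dots+i_4=j}\frac{j!}{i_1!\cdots i_4!}\,\phi_{i_1}\cdots\phi_{i_4}.
\]
Let $\cA^s$ be the set of $(u_0,g)\in H^s(\R^+)\times H^{\frac{s+1}3}(\R^+)$ such that, for integers $j\ge0$,
\begin{equation}\label{compat}
\begin{aligned}
&\phi_j(0)=g^{(j)}(0)&&\text{if } s>3j+\tfrac12,\\
&\phi_j(x)-g^{(j)}(x^3)\in L^2((0,1),dx/x)&&\text{if } s=3j+\tfrac12.
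\end{aligned}
\end{equation}
Distances in $\cA^s$ are measured in the two Sobolev norms. When $s=3j+\frac12$ we add the $L^2(dx/x)$ distance between the functions in \eqref{compat}. For $s<\frac72$, $\cA^s$ is a Banach space. Solutions will lie in a space
\[
Z^s_T\subset C^0_tH^s_x\cap C^0_xH^{\frac{s+1}3}_t\cap L^6_{x,t}
\]
of functions on $\R^+\times[0,T]$, defined in Section \ref{notation}.

\begin{definition}
A solution of \eqref{eq} on $[0,T]$ is a function in $Z_T^{-1/6}$ that satisfies the equation in distributions and has traces $u_0$ and $g$. For $s\ge-\frac16$, the problem is locally well--posed in $H^s(\R^+)$ if each point of $\cA^s$ has a neighborhood and a time $T>0$ for which the solution exists, is unique, and is a Lipschitz function of the data with values in $Z^s_T$.
\end{definition}

\begin{theorem}\label{lwp}
For every $s\ge-\frac16$, the problem \eqref{eq} is locally well--posed in $H^s(\R^+)$. If $s>-\frac16$, the time $T$ depends only on the size of the data. If $(u_0,g)$ has an extension of sufficiently small norm $\epsilon$ in $\dot H^{-1/6}(\R)\times\dot H^{5/18}(\R)$, then the solution is global and
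\[
\sup_{t\ge0}\|u(t)\|_{H^{-1/6}(\R^+)}+\|u\|_{L^6(\R^+\times\R^+)}\ls\epsilon .
\]
\end{theorem}

Below $-\frac16$ the solution map is discontinuous at zero, even on smooth data.

\begin{theorem}\label{inflation}
Let $s<-\frac16$ and $\epsilon>0$. There are smooth, compactly supported, compatible data and a time $T<\epsilon$ such that the solution is smooth on $[0,T]$ and
\[
\|u_0\|_{H^s(\R^+)}+\|g\|_{H^{\frac{s+1}3}(\R^+)}<\epsilon,\qquad \|u(T)\|_{H^s(\R^+)}>\epsilon^{-1}.
\]
\end{theorem}

Let $W_0^t(u_0,g)$ be the solution of the linear problem with the same data, and put
\[
a_*(s)=\min\{3s+\tfrac12,\ 2s+\tfrac12,\ 1\}.
\]

\begin{theorem}\label{smoothing}
Let $s\ge-\frac16$ and $a\ge0$. If
\begin{equation}\label{range}
a\le a_*(s)\qquad\text{and}\qquad s+a<\tfrac72,
\end{equation}
then every solution $u\in Z^s_T$ with data in $\cA^s$ satisfies
\[
u-W_0^t(u_0,g)\in C^0_tH_x^{s+a}\cap C^0_xH_t^{\frac{s+a+1}3}\quad\text{on }\R^+\times[0,T].
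\]
If \eqref{range} fails, there are data in $\cA^s$ for which $u-W_0^t(u_0,g)$ does not belong to $C([0,T];H^{s+a}(\R^+))$ for any $T>0$. When $s<\frac72$, such data are residual in a ball about $0\in\cA^s$.
\end{theorem}

\begin{remark}
We use $Z^s_T$ in place of the Bourgain space in \cite{CT}. The solutions of \cite{CT} differ from $W_0^t(u_0,g)$ by an element of $X^{s,\frac12+}$. They therefore lie in $Z_T^{-1/6}$ and agree with ours.
\end{remark}

\begin{remark}
At $s=-\frac16$ our existence time for large data depends on their profile, as it does on the line in \cite{T}. We make no claim about global existence for large data.
\end{remark}

We use the Laplace transform formulation of \cite{BSZ,ET,CT}. In \cite{CT} the boundary term is placed in $X^{s,b}$ with $b>\frac12$, at a small loss of regularity that is recovered by smoothing. At $s=-\frac16$ there is no smoothing. We show instead that the boundary operator maps without loss into a space built on $U^2$. The quartic estimate follows the scheme of \cite{T,KM}, based on the bilinear estimate of \cite{G}, but we keep track of the gain from low frequency factors. The endpoint cases $a=1$ and $(s,a)=(0,\frac12)$ need separate arguments. Theorem \ref{inflation} uses the small dispersion method of Christ, Colliander and Tao \cite{CCT}; see \cite{H} for equations of KdV type. We apply it to a large wave that enters through the boundary.

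Section \ref{notation} defines the spaces, and Section \ref{formulation} sets up the integral equation. Section \ref{estimates} proves the linear estimates and states the nonlinear ones. Existence and smoothing are proved in Section \ref{local}, uniqueness in Section \ref{uniq}, and the negative results in Section \ref{sharp}. Section \ref{proofs} proves the nonlinear estimates.

\section{Notation \& Function Spaces}\label{notation}

Let $W^t=e^{-t\partial_x^3}$, and let $\chi$ be the characteristic function of $\R^+$. Fix an even $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. As a factor, $\eta$ means $\eta(t)$. We write $\|\cdot\|_p$ for the $L^p$ norm in all variables.

The letters $K,M,N$ range over $1,2,4,\dots$. The operators $P_{\le N}$ and $Q_{\le N}$ have symbols $\eta(\xi/N)$ and $\eta(\tau/N^3)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and define $Q_N$ likewise. A function \emph{has frequency $N$} if its spatial spectrum lies in $\{N/2\le|\xi|\le2N\}$, or in $[-2,2]$ when $N=1$. The \emph{modulation} is $|\tau-\xi^3|$.

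Sobolev spaces on $\R^+$ carry the restriction norm. We use the following fact \cite[Chapter 1, \S11]{LM}.

\begin{lemma}\label{zero}
Let $r\ge0$ and $k\in H^r(\R^+)$, with $k^{(j)}(0)=0$ for all integers $0\le j<r-\frac12$. Then $\|\chi k\|_{H^r(\R)}\ls\|k\|_{H^r(\R^+)}$, except that when $r=j+\frac12$ the term $\|k^{(j)}\|_{L^2((0,1),dt/t)}$ must be added on the right.
\end{lemma}

Let $U^p$ be the atomic space whose atoms are the finite sums $\sum_k1_{[t_k,t_{k+1})}(t)W^tf_k$ with $-\infty<t_1<t_2<\dots\le\infty$ and $\sum\|f_k\|_2^p=1$. Let $V^2$ consist of the right--continuous $v:\R\to L^2$ that tend to zero at $-\infty$ and have finite norm
\[
\|v\|_{V^2}=\sup_t\|v(t)\|_2+\sup_{t_1<\dots<t_n}\Big(\sum_k\|W^{-t_{k+1}}v(t_{k+1})-W^{-t_k}v(t_k)\|_2^2\Big)^{1/2}.
\]
Let $C_\mu$ have symbol $\eta((\tau-\xi^3)/\mu)$. By \cite[Section 2]{HHK}, we have $U^2\subset V^2\subset U^p\subset L^\infty_tL^2_x$ for $2<p<\infty$, and
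\begin{gather}
\|C_\mu v\|_{V^2}+\mu^{1/2}\|(1-C_\mu)v\|_2\ls\|v\|_{V^2},\label{highmod}\\
\|C_\mu v\|_{U^2}\ls\mu^{1/2}\|v\|_2,\label{lowmod}\\
\Big\|\int_{-\infty}^tW^{t-t'}F(t')\,dt'\Big\|_{U^2}\ls\sup_{\|z\|_{V^2}\le1}\Big|\iint Fz\,dx\,dt\Big|,\qquad F\in L^1_tL^2_x.\label{dual}
\end{gather}
Bounded Fourier multipliers in $x$ and cutoffs to time intervals $[t_1,t_2)$ are bounded on $U^2$ and $V^2$. So is multiplication by a test function of $t$. Indeed, such a function is a sum of step functions with $O(2^n)$ steps of height $O(2^{-n})$, and these have multiplier norm $O(2^{-n/2})$.

For $s\ge-\frac16$ define
\begin{gather*}
\|u\|_{X^s}^2=\sum_NN^{2s}\|P_Nu\|_{U^2}^2,\qquad
\|u\|_{Y^s}^2=\sum_MM^{2s+2}\|Q_Mu\|_{L^\infty_xL^2_t}^2,\\
\|u\|_{E^s}^2=\sum_NN^{2s}\big(\|P_Nu\|^2_{L^\infty_tL^2_x}+N^2\|P_Nu\|^2_{L^\infty_xL^2_t}\big),
\end{gather*}
and $\|u\|_{Z^s}=\|u\|_{X^s}+\|u\|_{Y^s}$. We also write
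\[
\|G\|_{\cH^r}=\|(1+|\xi|+|\tau|^{1/3})^r\widehat G\|_2 .
\]
The Banach spaces $X^s$ and $Z^s$ consist of the $u\in C(\R;H^s(\R))$ of finite norm that vanish for $|t|\ge2$. For $T\le1$, $Z^s_T$ is the space of restrictions of $Z^s$ to $\R^+\times[0,T]$, with the quotient norm. For $T>1$ we allow extensions supported in $|t|\le2T$. Time translations, dyadic rescalings and multiplication by test functions of $t$ are bounded for the $Z^s$ norm.

\section{Solution Formulations}\label{formulation}

Let $\rho$ be smooth, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. The functions $e_\pm(y)=\rho(y)\exp(-e^{\pm i\pi/6}y)$ are Schwartz. Following \cite{CT}, define
\begin{equation}\label{B}
\cB h(x,t)=\frac{\eta(t)}{2\pi}\int e^{it\tau}e_{\operatorname{sgn}\tau}(|\tau|^{1/3}x)\,\widehat h(\tau)\,d\tau .
\end{equation}
For $x\ge0$ the multiplier is $e^{-(i\tau)^{1/3}x}$. Thus $\cB h$ solves the Airy equation for $x>0$, $|t|<1$, and its trace at $x=0$ is $\eta h$. The multiplier is bounded and analytic in $\operatorname{Im}\tau<0$. By the Paley--Wiener theorem, if $h$ vanishes for $t<0$, then so does $\cB h$ on $x>0$.

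Let $f\in H^s(\R)$ be the image of $u_0$ under a bounded linear extension operator, and let $p=\eta W^tf|_{x=0}$. Set
\begin{gather*}
\cD G=\eta\int_0^tW^{t-t'}\partial_xG(t')\,dt',\qquad \Pi w=w-\cB[\chi w(0,\cdot)],\\
L=\eta W^tf+\cB[\chi(g-p)],\qquad \Phi(U)=L-\Pi\cD(U^4).
\end{gather*}
The estimates of Section \ref{estimates} show that $\Phi$ maps $Z^{-1/6}$ to itself. On $\R^+\times[0,1]$ the function $v=\Phi(U)$ solves $v_t+v_{xxx}=-(U^4)_x$ with data $(u_0,g)$.

\begin{lemma}\label{rep}
A solution $d\in Z_T^{-1/6}$ of the Airy equation with zero initial and boundary data vanishes. Consequently, let $T\le1$ and let $U\in Z^{-1/6}$ be any extension of a solution $u$ of \eqref{eq} on $[0,T]$. Then $\Phi(U)$ also extends $u$, and $L$ extends $W_0^t(u_0,g)$.
\end{lemma}

\begin{proof}
Extend $d$ by zero to $t<0$. It remains continuous in time, so it remains a solution. Convolve in $t$ with an approximate identity supported in $(0,\epsilon)$. The result $d_\epsilon$ is smooth in $t<T$ with values in $H^{-1/6}(\R^+)$. Since $\partial_x^3d_\epsilon=-\partial_td_\epsilon$, it is smooth with values in every $H^k(\R^+)$. It vanishes at $x=0$ and for $t\le0$, and
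\[
\partial_t\|d_\epsilon\|^2_{L^2(\R^+)}=-(\partial_xd_\epsilon)^2(0,t)\le0.
\]
Hence $d_\epsilon=0$. For the other statements, take $d=u-\Phi(U)$ and $d=W_0^t(u_0,g)-L$.
\end{proof}

\section{A Priori Estimates}\label{estimates}

\subsection{Linear Estimates}

\begin{lemma}\label{disp}
Let $u$ have frequency $N$. If $N=1$, assume that $u$ vanishes for $|t|>2$. Then
\begin{gather}
\|u\|_p\ls N^{\frac12-\frac4p}\|u\|_{V^2},\qquad 6\le p\le\infty,\label{str}\\
N\|u\|_{L^\infty_xL^2_t}+N^{-1/3}\|u\|_{L^6_xL^\infty_t}\ls\|u\|_{U^2}.\label{kato}
\end{gather}
Estimate \eqref{str} holds for any real $N>0$ if the spectrum lies in $\{N/2\le|\xi|\le2N\}$.

Now let $u,v$ be arbitrary, and let $H$ be a spatial multiplier with bounded symbol $m$. Suppose that $|\xi^2-\zeta^2|\ge\delta$ whenever $\xi$ and $\zeta$ lie in the spectra of $u$ and $v$ and $m(\xi+\zeta)\neq0$. Then
\begin{equation}\label{bil}
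\|H(uv)\|_2\ls\delta^{-1/2}\|m\|_\infty\|u\|_{U^2}\|v\|_{U^2}.
\end{equation}
If $m=1$, $\delta\approx N^2$ and both spectra lie in $|\xi|\ls N$, we call $u,v$ \emph{transversal}. In that case
\begin{equation}\label{bilq}
\|uv\|_q\ls N^{1-\frac4q}\|u\|_{V^2}\|v\|_{V^2},\qquad 2<q<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Kenig, Ponce and Vega \cite{KPV} proved that
\[
\||\partial_x|^{1/6}W^tf\|_6+\|\partial_xW^tf\|_{L^\infty_xL^2_t}+\||\partial_x|^{-1/4}W^tf\|_{L^4_xL^\infty_t}\ls\|f\|_2.
\]
With Bernstein's inequality and interpolation, this gives \eqref{str} and \eqref{kato} for free waves. For free waves, \eqref{bil} is the estimate of \cite{G}. It follows from Plancherel's theorem, since $(\xi,\zeta)\mapsto(\xi+\zeta,\xi^3+\zeta^3)$ has Jacobian $3|\xi^2-\zeta^2|$ and is at most two--to--one where this is nonzero. Interpolation with the $L^\infty$ bound gives \eqref{bilq} for free waves.

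Summing over the intervals of atoms extends \eqref{kato} and \eqref{bil} to $U^2$. It extends \eqref{str} to $U^p$ for $p<\infty$, and \eqref{bilq} to $U^q$. Both of these spaces contain $V^2$. The case $p=\infty$ is Bernstein's inequality.
\end{proof}

By the Littlewood--Paley inequality, $X^{-1/6}\subset L^6$ and $X^0\subset L^8$. Also $\|u\|_{E^s}\ls\|u\|_{X^s}$.

Let $u\in X^{-1/6}$. If $\|u\|_{E^s}<\infty$, then $u\in C^0_tH^s_x$. If $\|u\|_{Y^s}<\infty$, then $x\mapsto u(x,\cdot)\in H^{\frac{s+1}3}(\R)$ is continuous and tends to zero as $|x|\to\infty$. Indeed, this is true for each $Q_MP_Ku\in H^\infty(\R^2)$, and the sums over $K$ and then over $M$ converge uniformly in $x$.

\begin{lemma}\label{trace}
Let $\sigma\ge-\frac16$. Then
\begin{enumerate}
\item[(i)] $\|u\|_{Y^\sigma}\ls\|u\|_{X^\sigma}$ for $u\in X^\sigma$, if $\sigma<\frac12$;
\item[(ii)] $\|\eta W^tf\|_{Z^\sigma}\ls\|f\|_{H^\sigma}$;
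\item[(iii)] $\|\cD G\|_{Y^\sigma}\ls\|\cD G\|_{E^\sigma}+\|G\|_{\cH^{\sigma-1/2}}$, if $\sigma\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the function $u$ in each case. By Bernstein's inequality,
\[
M^{\sigma+1}\|Q_Mu\|_{L^\infty_xL^2_t}\ls\sum_{K>M/16}M^{\sigma+1}\|P_Ku\|_{L^\infty_xL^2_t}+\sum_{K\le M/16}M^{\sigma+1}K^{1/2}\|Q_MP_Ku\|_2.
\]
Since $\sigma+1>0$, the first sum is $O(\|u\|_{E^\sigma})$ in $\ell^2_M$. In the second sum the modulation is comparable to $M^3$. By \eqref{highmod}, its terms are $\ls(K/M)^{\frac12-\sigma}K^\sigma\|P_Ku\|_{U^2}$. This proves (i).

In (ii) the $X^\sigma$ bound is immediate. The terms of the second sum are $O(M^{-A}\|P_Kf\|_2)$ for every $A$, because $\widehat\eta$ is Schwartz.

For (iii), let $3r=\sigma-\frac12\ge0$. The map $k\mapsto\eta\int_0^tk$ is bounded from $H^r(\R;L^2)$ to $H^{r+1}(\R;L^2)$. Taking $k=W^{-t}\partial_xP_KG$ gives
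\[
\|\langle\tau-\xi^3\rangle^{r+1}\widehat{P_Ku}\|_2\ls K\|P_KG\|_{\cH^{3r}}.
\]
So the numbers $d_{K,M}=K^{-1}M^{3r+3}\|Q_MP_Ku\|_2$, $K\le M/16$, have $\ell^2$ norm $O(\|G\|_{\cH^{3r}})$. The second sum equals $\sum_K(K/M)^{3/2}d_{K,M}$, and Cauchy--Schwarz finishes the proof.
\end{proof}

The boundary operator is bounded with no loss of regularity.

\begin{lemma}\label{bdry}
For $\sigma\ge-\frac16$,
\[
\|\cB h\|_{Z^\sigma}\ls\|h\|_{H^{\frac{\sigma+1}3}(\R)},\qquad \|\cB h\|_{L^2_xL^\infty_t}\ls\|h\|_{H^{1/3}(\R)}.
\]
\end{lemma}

\begin{proof}
Write $\cB Q_Mh=\eta b_M$, where $b_M$ is given by \eqref{B} without the factor $\eta$. By Minkowski's inequality, $b_1$ and each of its derivatives have $L^2_xL^\infty_t$ norm
\[
\ls\int_{|\tau|\le2}|\tau|^{-1/6}|\widehat h(\tau)|\,d\tau\ls\|h\|_2.
\]
So $\eta b_1$ is bounded in every $H^k(\R^2)$, and hence in $Z^\sigma$ by \eqref{dual}.

Let $M\ge2$. Plancherel's theorem gives $\|b_M\|_{L^\infty_xL^2_t}\ls\|Q_Mh\|_2$, and the $Y^\sigma$ bound follows. The space--time Fourier transform of $b_M$ is $|\tau|^{-1/3}\widehat{e_\pm}(\xi/|\tau|^{1/3})\widehat{Q_Mh}(\tau)$. Thus, for every $A$,
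\[
\|P_Kb_M\|_2\ls M^{-1}K^{1/2}\langle K/M\rangle^{-A-\frac32}\|Q_Mh\|_2.
\]
The modulation of $P_Kb_M$ is $O((K+M)^3)$, so \eqref{lowmod} yields
\[
K^\sigma\|P_Kb_M\|_{U^2}\ls(K/M)^{\sigma+\frac12}\langle K/M\rangle^{-A}\,M^{\sigma+1}\|Q_Mh\|_2.
\]
Since $\sigma+\frac12>0$, Schur's test gives the $X^\sigma$ bound.

Finally, Cauchy--Schwarz in $\tau$ gives $\sup_t|b_M|\ls M\|Q_Mh\|_2\,\psi_M(x)$, where $\psi_M=M^{1/2}\langle Mx\rangle^{-2}$. As $\int\psi_M\psi_N\ls(M/N)^{1/2}$ for $M\le N$, Schur's test gives the second estimate.
\end{proof}

The next lemma deals with the corner $x=t=0$.

\begin{lemma}\label{corner}
We have
\begin{enumerate}
\item[(i)] $\|f(x)-(W^{x^3}f)(0)\|_{L^2((0,1),dx/x)}\ls\|f\|_{H^{1/2}}$;
\item[(ii)] $\|\chi(g-p)\|_{H^{\frac{s+1}3}}+\|L\|_{Z^s}\ls\|(u_0,g)\|_{\cA^s}$ for $-\frac16\le s<\frac72$;
\item[(iii)] $\|\chi\cD G(0,\cdot)\|_{H^{\frac{\sigma+1}3}}\ls\|\cD G\|_{E^\sigma}+\|G\|_{\cH^{\sigma-1/2}}$ for $\frac12\le\sigma<\frac72$.
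\end{enumerate}
\end{lemma}

\begin{proof}
On $\frac1{2M}\le x\le\frac1M$, the contribution of $P_Kf$ to (i) is
\[
\ls\min\{K/M,(M/K)^{1/2}\}\,K^{1/2}\|P_Kf\|_2.
\]
For $K\le M$ this follows by comparing both terms with $P_Kf(0)$ and using Bernstein's inequality. For $K>M$ we estimate the two terms separately, the second by \eqref{kato}. Schur's test proves (i).

For $s>\frac12$ we have $p(0)=u_0(0)=g(0)$. For $s=\frac12$, part (i) and \eqref{compat} bound $g-p$ in $L^2((0,1),dt/t)$. So (ii) follows from Lemmas \ref{zero}, \ref{trace} and \ref{bdry}.

Let $w=\cD G$. If $\sigma>\frac12$, then $w$ is continuous and $w(0,0)=0$, so (iii) follows from Lemmas \ref{zero} and \ref{trace}. If $\sigma=\frac12$, we must also bound $w(0,\cdot)$ in $L^2((0,1),dt/t)$. Bernstein's inequality gives $|P_Kw(0,t)|\ls K^{3/2}t^{1/2}\|P_KG\|_2$. Hence, on $(2M)^{-3}\le t\le M^{-3}$,
\[
\|P_Kw(0,\cdot)\|_{L^2(dt/t)}\ls\min\big\{(K/M)^{3/2}\|P_KG\|_2,\ (M/K)^{3/2}K^{3/2}\|P_Kw\|_{L^\infty_xL^2_t}\big\}.
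\]
Schur's test applies again.
\end{proof}

\subsection{Nonlinear Estimates}

Call a pair $(s,a)$ \emph{regular} if $s\ge-\frac16$, $0\le a\le a_*(s)$, $a\neq1$ and $(s,a)\ne(0,\frac12)$. The next three propositions are proved in Section \ref{proofs}.

\begin{proposition}\label{nonlin}
If $(s,a)$ is regular, then $\|\cD(u_1u_2u_3u_4)\|_{X^{s+a}}\ls\prod_j\|u_j\|_{X^s}$.
\end{proposition}

\begin{proposition}\label{endpoints}
{\rm(i)} If $s\ge\frac14$, then $\|\cD(u^4)\|_{E^{s+1}}\ls\|u\|_{X^s}^4$.

{\rm(ii)} If $u=\eta W^tf+\cB h+v$ with $f\in L^2$, $h\in H^{1/3}$ and $v\in X^{1/4}$, then $\cD(u^4)\in X^{1/2}$.
\end{proposition}

\begin{proposition}\label{product}
If $s\ge0$ and $0\le r\le\min\{3s,s+\frac12\}$, then $\|u_1u_2u_3u_4\|_{\cH^r}\ls\prod_j\|u_j\|_{Z^s}$.
\end{proposition}

If $a\le a_*(s)$ and $s+a\ge\frac12$, then $s\ge0$ and Proposition \ref{product} applies with $r=s+a-\frac12$. We combine Propositions \ref{nonlin} and \ref{product} with the linear estimates. For regular $(s,a)$ and $w=\cD(u_1u_2u_3u_4)$ this gives
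\begin{align}
\|w\|_{Z^{s+a}}&\ls\prod_j\|u_j\|_{Z^s},\label{main1}\\
\|\chi w(0,\cdot)\|_{H^{\frac{s+a+1}3}}+\|\Pi w\|_{Z^{s+a}}&\ls\prod_j\|u_j\|_{Z^s}\qquad\text{if } s+a<\tfrac72.\label{main2}
\end{align}

\section{Local Theory}\label{local}

\subsection{Existence for $-\frac16\le s<\frac72$}
By Lemma \ref{corner}(ii) and \eqref{main2} with $a=0$,
\begin{gather*}
\|\Phi(u)\|_{Z^s}\ls\|(u_0,g)\|_{\cA^s}+\|u\|_{Z^s}^4,\\
\|\Phi(u)-\Phi(v)\|_{Z^s}\ls(\|u\|_{Z^s}+\|v\|_{Z^s})^3\|u-v\|_{Z^s}.
\end{gather*}
So for data in a small ball of $\cA^s$, the map $\Phi$ is a contraction on a small ball of $Z^s$. Its fixed point is real, solves \eqref{eq} on $[0,1]$, and is a Lipschitz function of the data.

For general data we rescale. For $\lambda\in2^{\mathbb Z}$ put
\[
R_\lambda(u_0,g)=\big(\lambda^{2/3}u_0(\lambda\,\cdot),\ \lambda^{2/3}\eta\,g(\lambda^3\cdot)\big).
\]
A solution on $[0,1]$ with these data gives a solution of \eqref{eq} on $[0,\lambda^3]$. Splitting at $|\tau|=1$ shows that
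\[
\|\eta k\|_{H^r}\ls\|k\|_{\dot H^{r_0}}+\|k\|_{\dot H^r},\qquad 0\le r_0\le r,\quad r_0<\tfrac12 .
\]
Take $r=\frac{s+1}3$ and $r_0=\min\{r,\frac13\}$. We find that for $\lambda\le1$ the norm of $R_\lambda$ on $\cA^s$ is $O(\lambda^{\frac16+\min\{s,0\}})$. This settles the case $s>-\frac16$.

On $\cA^{-1/6}$ the operators $R_\lambda$, $\lambda\le1$, are uniformly bounded. They tend to zero strongly as $\lambda\to0$, because $\cA^0$ is dense. So for any datum, some $R_\lambda$ maps a neighborhood of it into the small ball.

If the homogeneous critical norm of the data is $\epsilon$, then $\|R_\lambda(u_0,g)\|_{\cA^{-1/6}}\ls\epsilon$ for every $\lambda$. We obtain solutions on $[0,\lambda^3]$ for arbitrarily large $\lambda$, and they agree by Section \ref{uniq}. The $L^6$ norm is scale invariant, and rescaling with $\lambda\ge1$ does not decrease the $H^{-1/6}$ norm. This gives the global bound in Theorem \ref{lwp}.

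\subsection{Existence for $s\ge\frac72$}
The map $R_\lambda$ preserves \eqref{compat}, so we may assume that the data are small in $\cA^3$. Use an extension operator that is bounded on $H^3$ and on $H^s$, and let $u\in Z^3$ be the fixed point. We raise its regularity from $3$ to $s$ in steps of length at most $\frac12$, avoiding the values $3j+\frac12$ at intermediate steps.

Suppose that $u\in Z^\sigma$, and let $\sigma'$ be the next exponent. By \eqref{main1}, $w=\cD(u^4)\in Z^{\sigma+3/4}$. Hence $y=\eta W^tf-w\in Z^{\sigma'}$, and
\[
u=y+\cB[\chi k],\qquad k=g-y(0,\cdot)\in H^{\frac{\sigma'+1}3}(\R^+).
\]
By Lemma \ref{bdry}, it suffices to check that $k$ satisfies the conditions of Lemma \ref{zero}.

On $\R^+\times[0,1]$ both $u$ and $y$ solve $v_t=-v_{xxx}-(u^4)_x$ with $v(\cdot,0)=u_0$. We differentiate this equation in $t$ and use the algebra property of Sobolev spaces. By induction, $\partial_t^iu\in C^0_tH^{\sigma-3i}(\R^+)$ and $\partial_t^iu(\cdot,0)=\phi_i$ for $3i\le\sigma$. A second induction gives
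\[
\partial_t^jw\in C^0_tH^{\sigma+\frac34-3j}(\R^+),\qquad\partial_t^jy(\cdot,0)=\phi_j\qquad\text{for }3j\le\sigma'.
\]
If $3j+\frac12<\sigma'$, then $\partial_t^jy$ is continuous up to the corner. So $k^{(j)}(0)=g^{(j)}(0)-\phi_j(0)=0$. If $3j+\frac12=\sigma'=s$, write
\[
k^{(j)}(x^3)=\big[g^{(j)}(x^3)-\phi_j(x)\big]+\big[\partial_t^jy(x,0)-\partial_t^jy(0,x^3)\big].
\]
The first bracket is in $L^2(dx/x)$ by \eqref{compat}. In the second, the free part of $y$ is handled by Lemma \ref{corner}(i), applied to $\partial_x^{3j}f$. The function $\partial_t^jw$ is continuous up to the corner, and its restrictions to the two axes lie in $H^{3/4}$ and $H^{7/12}$. They are H\"older continuous, so their contribution is also in $L^2(dx/x)$.

Thus $u\in Z^{\sigma'}$. All the bounds used are linear or multilinear, so the same steps applied to differences give Lipschitz dependence.

\subsection{Smoothing}
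Assume \eqref{range}, and let $u\in Z^s_T$ be a solution. After rescaling, $T\le1$. Let $U\in Z^s$ extend $u$, and put $w=\cD(U^4)$. By Lemma \ref{rep},
\[
u-W_0^t(u_0,g)=-\Pi w\quad\text{on }\R^+\times[0,T].
\]
If $(s,a)$ is regular, \eqref{main2} gives the result.

In the two remaining cases $\|w\|_{E^{s+a}}<\infty$ by Proposition \ref{endpoints}. Here, when $(s,a)=(0,\frac12)$, we first replace $U$ by the extension $\Phi(U)$. It has the required form by Lemma \ref{corner}(ii), \eqref{main1} and \eqref{main2}. Proposition \ref{product} and Lemmas \ref{trace}(iii) and \ref{corner}(iii) now give $\|w\|_{Y^{s+a}}<\infty$ and $\chi w(0,\cdot)\in H^{\frac{s+a+1}3}$. With Lemma \ref{bdry}, this proves the positive part of Theorem \ref{smoothing}.

\section{Uniqueness}\label{uniq}

Let $U$ have compact support in time and finite $X^{-1/6}$ norm. Put $d_N=N^{-1/6}\|P_NU\|_{U^2}$. For dyadic $\lambda\le1$, scaling and Lemma \ref{trace}(i) give
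\[
\|\eta U_\lambda\|_{Z^{-1/6}}\ls\sum_{N\le1/\lambda}(\lambda N)^{1/6}d_N+\Big(\sum_{N>1/\lambda}d_N^2\Big)^{1/2}.
\]
The right side tends to zero with $\lambda$.

Let $u_1,u_2$ be solutions with the same data. After such a rescaling, their restrictions to $[0,1]$ have extensions $U_1,U_2$ of norm at most $\epsilon$ in $Z^{-1/6}$, with $\epsilon$ as small as we wish. Let $D$ be any extension of $u_1-u_2$ of norm at most $2\epsilon$. Then $U_1-D$ extends $u_2$. By Lemma \ref{rep}, $\Phi(U_1)-\Phi(U_1-D)$ is again an extension of $u_1-u_2$. By \eqref{main2}, its norm is at most $C\epsilon^3\|D\|_{Z^{-1/6}}\le\frac12\|D\|_{Z^{-1/6}}$. Iterating, we get $u_1=u_2$ on $[0,1]$.

So the original solutions agree for a short time. They are continuous in time, and the argument can be restarted at any time at which they agree. Hence they agree on $[0,T]$. In particular, the solution does not depend on the extension $f$. This completes the proof of Theorem \ref{lwp}.

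\section{Sharpness}\label{sharp}

\subsection{Proof of Theorem \ref{inflation}}
Fix a smooth $m>0$ with $-1\le m'\le0$, equal to $1-x$ for $x\le\frac12$ and constant for $x\ge1$. For large $R$, let $\zeta\in C_c^\infty(\R)$ equal $1$ on $[-R,1]$, be nondecreasing on $x\le0$, and satisfy $-\frac12\le\zeta'\le0$ on $x\ge0$. We take $\zeta|_{\R^+}$ independent of $R$. Then $\psi=(m/4)^{1/3}\zeta$ satisfies $(4\psi^3)'\ge-1$.

The problem $V_t+(V^4)_x=0$, $V(\cdot,0)=\psi$, on the line has characteristics $x=y+4t\psi^3(y)$. So it has a smooth compactly supported solution for $0\le t<1$. Along the characteristics from $[-R,\frac12]$ we have $1-x=(1-y)(1-t)$ and $4V^3=1-y$. At $t_R=1-\frac1R$ it follows that
\[
4V^3(x,t_R)=R(1-x)\ge R/2,\qquad 0\le x\le\tfrac12.
\]

Let $V^\nu$ solve $V^\nu_t+\nu V^\nu_{xxx}+((V^\nu)^4)_x=0$ on the line with datum $\psi$. It exists in $H^k$, $k\ge3$, as long as that norm stays bounded \cite{K}. The difference $D=V^\nu-V$ satisfies
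\[
D_t+\nu D_{xxx}+4(V+D)^3D_x+4\big((V+D)^3-V^3\big)V_x=-\nu V_{xxx}.
\]
On $[0,1-\frac1{2R}]$, the energy estimate gives $\frac d{dt}\|D\|_{H^k}\le C_{R,k}(\|D\|_{H^k}+\nu)$ while $\|D\|_{H^k}\le1$. Hence, for small $\nu$, $V^\nu$ is smooth on this interval, and $V^\nu\to V$ in every $H^k$ as $\nu\to0$. By the equation, the time derivatives converge too.

For small $\ell>0$ put
\[
A=R^{-1/6}\ell^{s-\frac12},\qquad\nu=A^{-3}\ell^{-2}=R^{1/2}\ell^{-3s-\frac12},\qquad\vartheta=\nu\ell^3.
\]
Since $s<-\frac16$, we have $\nu\to0$ as $\ell\to0$. The function $u=AV^\nu(x/\ell,t/\vartheta)$ solves \eqref{eq} up to time $T=t_R\vartheta$, with
\[
u_0=A\psi(\cdot/\ell),\qquad g=A\gamma_\nu(\cdot/\vartheta).
\]
Here $\gamma_\nu$ is $V^\nu(0,\cdot)$ times a smooth cutoff that equals $1$ on $[0,t_R]$ and vanishes for $t\ge1-\frac1{2R}$. It is bounded in every $C^k$ as $\nu\to0$.

Let $r\in\R$, and let $\varphi$ be smooth on $[0,\infty)$ with support in a fixed bounded interval. For some $k=k(r)$,
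\[
\|\varphi(\cdot/\ell)\|_{H^r(\R^+)}\ls\ell^{\frac12-r}\|\varphi\|_{C^k},\qquad 0<\ell\le1.
\]
For $r\ge0$ this is clear. For $r<0$, extend $\varphi$ to the left with enough vanishing moments and use the $\dot H^r$ norm. Consequently
\[
\|u_0\|_{H^s(\R^+)}\le CR^{-1/6},\qquad
\|g\|_{H^{\frac{s+1}3}(\R^+)}\le C_RA\vartheta^{\frac{1-2s}6}\le C_R\,\nu^{\frac{1-2s}6},
\]
with $C$ independent of $R$. Now pair $u(T)$ with $\varphi(\cdot/\ell)$, for a fixed nonzero $\varphi\ge0$ in $C_c^\infty(0,\frac12)$. For small $\ell$ this gives
\[
\|u(T)\|_{H^s(\R^+)}\gtrsim R^{1/3}A\ell^{\frac12-s}=R^{1/6}.
\]
Choose $R$ large and then $\ell$ small. \qed

\subsection{The condition $a\le a_*(s)$}
We start with three examples on the line. Write $\|k\|_{(N)}$ for the $L^2$ norm of $\widehat k$ on $N/2\le|\xi|\le8N$.

\begin{lemma}\label{examples}
Fix $0<T\le1$. For all large $N$ there are $t\in(0,T]$ and a real $\phi$ with $\|\phi\|_{H^s}\le1$ such that
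\[
\|\cD((\eta W^t\phi)^4)(t)\|_{(N)}\gtrsim_T N^{-s-a_*(s)}.
\]
\end{lemma}

\begin{proof}
By polarization and by taking real and imaginary parts, it suffices to treat a product of four free waves with complex data $f_j$ of unit $H^s$ norm. Let $\widehat{f_j}$ be a positive multiple of the characteristic function of an interval $J_j$, with $J=\sum J_j\subset[N/2,8N]$. Suppose that $\Omega=(\sum\xi_j)^3-\sum\xi_j^3$ satisfies $t|\Omega|\le1$ on $\prod J_j$. Then the Fourier transform of the Duhamel term has modulus $\gtrsim Nt\,\widehat{f_1}*\dots*\widehat{f_4}$. Its norm is therefore $\gtrsim Nt|J|^{-1/2}\prod\|\widehat{f_j}\|_1$.

Let $I=[N,N+N^{-1/2}]$ and let $\delta\le T$ be a small constant. We use the following choices:
\[
\begin{array}{l|c|c}
J_1,J_2,J_3,J_4&t&\text{lower bound}\\ \hline
{[N,2N],\ [N,2N],\ [N,2N],\ [N,2N]}&\delta N^{-3}&N^{-4s-\frac12}\\
{[0,N^{-2}],\ I,\ I,\ -I}&\delta&N^{-3s-\frac12}\\
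{[0,1],\ [0,1],\ [0,1],\ [N,N+1]}&\delta N^{-2}&N^{-s-1}
\end{array}
\]
In the second row $\Omega=3(\xi_2+\xi_3)(\xi_2+\xi_4)(\xi_3+\xi_4)+O(1)=O(1)$.
\end{proof}

Let $s<\frac72$ and $a>a_*(s)$. Let $\mathcal U$ be an open ball about $0\in\cA^s$, so small that $\Phi$ is a contraction in both $Z^s$ and $Z^{-1/6}$ for all the data considered below. The sets
\[
\mathcal F_n=\Big\{(u_0,g)\in\mathcal U:\ \sup_{0\le t\le1/n}\|(u-L)(t)\|_{H^{s+a}(\R^+)}\le n\Big\}
\]
are closed in $\mathcal U$, by continuous dependence and weak lower semicontinuity. We show that they have empty interior. By Baire's theorem, smoothing then fails on a residual subset of $\mathcal U$.

Suppose that $\mathcal F_n$ contains a ball of radius $r$ about $(u_0,g)$, and let $u$ be the corresponding fixed point. Take a real $\phi\in C_c^\infty(\R)$ with $\|\phi\|_{H^s}<r$. By \eqref{main1}, there is a small solution $v\in Z^s$ of $v=\eta W^t\phi-\cD(v^4)$.

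A superscript $y$ will denote translation by $y$ to the right. For large $y$ we have $(u_0+\phi^y,g)\in\mathcal F_n$. Let $\Phi_y$, $L_y$ and $u_y$ be the map, the linear part and the fixed point for these data, built with the extension $f+\phi^y$. Then
\[
\Phi_y(u+v^y)-(u+v^y)=(\Pi-1)v^y-\Pi\cD\big((u+v^y)^4-u^4-(v^y)^4\big).
\]
Both terms on the right tend to zero in $Z^{-1/6}$ as $y\to\infty$. For the first, note that $v(-y,\cdot)\to0$ in $H^{5/18}$. For the second, \eqref{main2} allows us to replace $u,v$ by $P_{\le N}u,P_{\le N}v$ with $N$ fixed. The mixed products then have bounded spectrum, and they tend to zero in $L^{3/2}$ because $u,v\in L^6$. Their derivatives thus tend to zero in $L^1_tL^2_x$, and \eqref{dual} applies.

Since $\Phi_y$ is a contraction, $u_y=u+v^y+o(1)$ in $Z^{-1/6}$. The same two observations now give
\[
u_y-L_y=(u-L)-(\cD(v^4))^y+o(1).
\]
Pair this with the translate by $y$ of a test function, and let $y\to\infty$. We obtain
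\begin{equation}\label{linebound}
\sup_{0\le t\le1/n}\|\cD(v^4)(t)\|_{H^{s+a}(\R)}\le n.
\end{equation}
By density, this holds for all real $\phi$ with $\|\phi\|_{H^s}<r$.

Let $\kappa=(a-a_*(s))/5$, and let $\phi$ be $N^{-\kappa}$ times the function given by Lemma \ref{examples} for $T=1/n$. In $X^s$ we have $v=O(N^{-\kappa})$ and $v-\eta W^t\phi=O(N^{-4\kappa})$. For $a'=\max\{a_*(s)-\kappa,0\}$ the pair $(s,a')$ is regular. So Proposition \ref{nonlin} gives
\[
\|\cD(v^4-(\eta W^t\phi)^4)(t)\|_{(N)}\ls N^{-7\kappa-s-a'}\le N^{-6\kappa-s-a_*(s)}.
\]
At the time given by Lemma \ref{examples}, the main term is $\gtrsim N^{-4\kappa-s-a_*(s)}$. The left side of \eqref{linebound} is therefore $\gtrsim N^\kappa$. This is a contradiction for large $N$.

\subsection{The condition $s+a<\frac72$}
In the cases of Theorem \ref{smoothing} that remain, $s+a\ge\frac72$ and $s\ge\frac52$. Take data with $\beta=(u_0^4)'(0)\ne0$. For $s<\frac72$ these form an open dense subset of $\cA^s$. For larger $s$, choose a smooth such $u_0$ and prescribe the derivatives of $g$ at $0$ according to \eqref{compat}.

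Suppose that $v=u-W_0^t(u_0,g)$ belongs to $C([0,T];H^{7/2}(\R^+))$. For $0\le x,t\le1$ put $v_\ell=\ell^{-3}v(\ell x,\ell^3t)$. Below, $o(1)$ refers to $L^2_x(0,1)$ as $\ell\to0$, uniformly in $t$.

The $\dot H^{1/2}$ seminorm is scale invariant, and $\|v(t)\|_{H^{7/2}}\to0$ as $t\to0$. By Poincar\'e's inequality, $\partial_x^3v_\ell=m_\ell(t)+o(1)$, where $m_\ell(t)$ is its mean over $(0,1)$. Since $(u^4)_x$ is continuous, the equation $v_t=-v_{xxx}-(u^4)_x$ gives
\[
v_\ell=\mu_\ell(t)+o(1),\qquad\mu_\ell(t)=-\int_0^t(m_\ell+\beta)\,dt'.
\]
Testing $\partial_x^3(v_\ell-\mu_\ell)$ against a function in $C_c^\infty(0,1)$ with integral one shows that $m_\ell\to0$ uniformly. Hence $v_\ell-\mu_\ell\to0$ in $H^3(0,1)$. As $v_\ell(0,t)=0$, it follows that $\mu_\ell\to0$. But $m_\ell\to0$ also gives $\mu_\ell(1)\to-\beta\neq0$. This contradiction completes the proof of Theorem \ref{smoothing}.

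\section{Proofs}\label{proofs}

Fix $c=2^{-10}$. Let $G\in L^{3/2}$ vanish for $|t|>2$. By \eqref{dual},
\begin{equation}\label{dual2}
\|P_K\cD G\|_{U^2}\ls\sup_z\Big|\iint G\,\partial_xz\,dx\,dt\Big|,
\end{equation}
where $z$ has frequency $K$, vanishes for $|t|>2$, and satisfies $\|z\|_{V^2}\le1$.

\begin{lemma}\label{five}
Let $z$ be as above and $0<\theta<\frac12$. Let $u_j$ have frequency $N_j$, with $N_1\le\dots\le N_4=N$. Suppose that $u_j$ vanishes for $|t|>2$ and that $\|u_j\|_{U^2}\le1$. Then $\Lambda=\iint u_1u_2u_3u_4\,\partial_xz$ vanishes unless $K\le16N$, and
\[
|\Lambda|\ls K^{1/3}N^{-5/6}\begin{cases}(N_1/N)^\theta&\text{if }N_2\le cN,\\ 1&\text{if }N_2>cN.\end{cases}
\]
\end{lemma}

\begin{proof}
The five frequencies sum to zero, which gives the first claim. For $N\le1/c$ the bound follows from Bernstein's inequality. Let $N>1/c$.

\smallskip\noindent\textbf{Case 1: $N_2\le cN$.}
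Cut $u_3$, $u_4$ and $\partial_xz$ into $O(1)$ pieces with spectra in intervals of length $cN$. Take one piece of each, and name the three centers so that $|\alpha|\le|\beta|\le|\gamma|$. For a nonzero contribution, $|\alpha+\beta+\gamma|\le6cN$ and $|\gamma|\ge N/3$. Hence $|\beta|\ge N/7$, and
\[
|\gamma|-|\alpha|\ge|\beta|-6cN\ge N/8.
\]
Indeed, either $\alpha\gamma\le0$ and $|\gamma|-|\alpha|=|\gamma+\alpha|$, or else $|\alpha|\le6cN$.

So the pieces at $\alpha$ and $\gamma$ are transversal, and so are $u_2$ and the piece at $\beta$. Define $p,q$ by $\theta=\frac12-\frac4p$ and $\frac1p+\frac1q=\frac12$. Put $u_1$ in $L^p$, the pair containing $\partial_xz$ in $L^q$, and the other pair in $L^2$. By Lemma \ref{disp},
\[
|\Lambda|\ls N_1^\theta\cdot KN^{1-\frac4q}\cdot N^{-1}=KN^{-3/2}(N_1/N)^\theta.
\]
This suffices, since $K\ls N$.

\smallskip\noindent\textbf{Case 2: $N_1\le cN<N_2$.}
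Here $u_1$ and $u_4$ are transversal, and
\begin{equation}\label{case2}
|\Lambda|\le\|u_1u_4\|_2\|u_2\|_6\|u_3\|_6\|\partial_xz\|_6\ls N^{-4/3}K^{5/6}\ls K^{1/3}N^{-5/6}.
\end{equation}

\smallskip\noindent\textbf{Case 3: $N_1>cN$.}
We may assume that each $u_j$ has spectrum in an interval of length $cN$, with center $\alpha_j$. If $\big||\alpha_i|-|\alpha_j|\big|\ge2cN$ for some $i,j$, then that pair is transversal and we argue as in \eqref{case2}. Otherwise every frequency $\xi_j$ of $u_j$ satisfies $\big||\xi_j|-A\big|\le A/100$, where $A=|\alpha_4|\ge N/3$.

\smallskip\noindent\textbf{Case 3a: at least three $\alpha_j$ have the same sign.}
Then $K\approx N$ and
\[
\Big|\Big(\sum\xi_j\Big)^3-\sum\xi_j^3\Big|\ge5A^3\ge N^3/10.
\]
Split each of the five factors using $C_\mu$ and $1-C_\mu$, with $\mu=cN^3$. The term with five low modulation factors vanishes. In every other term, put a high modulation factor in $L^2$ and the remaining four in $L^8$. By \eqref{highmod} and \eqref{str}, $|\Lambda|\ls KN^{-3/2}$.

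\smallskip\noindent\textbf{Case 3b: exactly two $\alpha_j$ are positive.}
Write $u_1u_2u_3u_4=FF'$, where $F$ and $F'$ are each a product of two factors with frequencies of opposite signs. Suppose that $z$ has spectrum in $\{\kappa/2\le|\xi|\le2\kappa\}$, and let $H$ have symbol $1-\eta(16\xi/\kappa)$. The product $(1-H)F\cdot(1-H)F'$ has spectrum in $|\xi|\le\kappa/4$. Therefore
\[
\Lambda=\iint\big(HF\cdot F'+(1-H)F\cdot HF'\big)\,\partial_xz .
\]
By \eqref{bil}, $HF$ and $HF'$ are $O((\kappa N)^{-1/2})$ in $L^2$. By \eqref{str}, $F$ and $F'$ are $O(N^{-1/3})$ in $L^3$, and $\|\partial_xz\|_6\ls\kappa^{5/6}$. Thus $|\Lambda|\ls\kappa^{1/3}N^{-5/6}$. If $K\ge2$, take $\kappa=K$. If $K=1$, decompose $z$ further and sum over dyadic $\kappa\le2$.
\end{proof}

\subsection{Proof of Proposition \ref{nonlin}}
Normalize $\|u_j\|_{X^s}=1$ and expand $u_j=\sum P_{N_j}u_j$. These sums converge in $L^6$. By symmetry, we consider only the terms with $N_1\le\dots\le N_4=N$. Put $d_N=N^s\|P_Nu_4\|_{U^2}$. By \eqref{dual2} and Lemma \ref{five}, their contribution to $K^{s+a}\|P_K\cD(u_1u_2u_3u_4)\|_{U^2}$ is
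\begin{equation}\label{schur}
\ls\sum_{N\ge K/16}(K/N)^{s+a+\frac13}\,(\Sigma_1+\Sigma_2)\,d_N .
\end{equation}
Here $\Sigma_1$ comes from the terms with $N_2>cN$, and $\Sigma_2$ from those with $N_2\le cN$:
\[
\Sigma_1=N^{a-\frac12-2s}\sum_{N_1\le N}N_1^{-s},\qquad
\Sigma_2=N^{a-\frac12-\theta}\sum_{N_1\le N_2\le N_3\le N}N_1^\theta(N_1N_2N_3)^{-s}.
\]
Since $s+a+\frac13>0$, Schur's test reduces the proof to bounding $\Sigma_1$ and $\Sigma_2$ uniformly in $N$.

We have $\Sigma_1\ls N^{a-\frac12-3s}$ for $s<0$, and $\Sigma_1\ls N^{a-\frac12-2s}$ for $s>0$. For $s=0$ we have $\Sigma_1\ls N^{a-\frac12}\log(2N)$. Each of these is bounded for regular pairs.

If $s<\frac16$, choose $\max\{0,3s\}<\theta<\frac12$. Then $\Sigma_2\ls N^{a-\frac12-3s}\le1$. If $s\ge\frac16$, choose $\max\{0,a-\frac12\}<\theta<\frac12$, which is possible because $a<1$. Then $\Sigma_2\ls\sum_{N_1}N_1^{\theta-3s}<\infty$. \qed

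\subsection{Proof of Proposition \ref{endpoints}}
We keep the notation of the previous proof.

(i) Let $s\ge\frac14$ and $a=1$. Then $\Sigma_1$ is still bounded. With $\theta=\frac14$, the part of $\Sigma_2$ where $N_3>cN$ is
\[
\ls N^{\frac14-s}\sum_{N_1}N_1^{\frac14-2s}\ls1.
\]
So the terms with $N_3>cN$ are bounded in $X^{s+1}$.

Let $G=v_1v_2v_3v_4$ be a term with $N_3\le cN$, where $v_j$ has frequency $N_j$ and is normalized in $U^2$. Only $N/4\le K\le4N$ contribute. We claim that
\begin{equation}\label{claim}
\|P_K\cD G\|_{L^\infty_tL^2_x}+K\|P_K\cD G\|_{L^\infty_xL^2_t}\ls N_1^{1/2}N^{-1}.
\end{equation}
This implies (i), because $\sum_{N_1\le N_2\le N_3}N_1^{1/2}(N_1N_2N_3)^{-s}$ converges for $s>\frac16$.

Let $z$ be a free wave of frequency $K$ with unit $L^2$ norm. By \eqref{bil},
\[
\iint|G\,\partial_xz|\le\|v_1\|_\infty\|v_2v_4\|_2\|v_3\,\partial_xz\|_2\ls N_1^{1/2}N^{-1}.
\]
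By duality, for every measurable set $O\subset\R^2$,
\begin{equation}\label{anyset}
\Big\|\int W^{-t'}\partial_xP_K(1_OG)(t')\,dt'\Big\|_2\ls N_1^{1/2}N^{-1}.
\end{equation}
This bounds the first term of \eqref{claim}. Together with \eqref{kato}, it also lets us replace $\int_0^t$ by $\int_{-\infty}^t$ in the second term. For fixed $x$, it remains to estimate in $L^2_t$ the function
\begin{equation}\label{retarded}
\iint1_{t'<t}\,\Gamma(x-x',t-t')\,G(x',t')\,dx'\,dt',
\end{equation}
where $\Gamma(\cdot,t)$ is the kernel of $\partial_xP_KW^t$.

Replace $1_{t'<t}$ by $1_{x'>x}$. The integral becomes the value at $(x,t)$ of a free wave whose datum is as in \eqref{anyset}, with $O=\{x'>x\}$. By \eqref{kato}, its $L^2_t$ norm is $\ls K^{-1}N_1^{1/2}N^{-1}$, as required.

The two cutoffs differ only where $(x-x')(t-t')\ge0$. When $xt\ge0$, the phase $x\xi+t\xi^3$ has derivative of size $|x|+K^2|t|$ for $|\xi|\approx K$. Integration by parts gives
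\[
|\Gamma(x,t)|\ls K^2(1+K|x|+K^3|t|)^{-4},\qquad xt\ge0.
\]
Hence $\|1_{xt\ge0}\Gamma\|_{L^1_tL^2_x}\ls K^{-3/2}$. By Cauchy--Schwarz in $x'$ and Young's inequality in $t$, the error made in \eqref{retarded} has $L^2_t$ norm
\[
\ls K^{-3/2}\|G\|_2\le K^{-3/2}\|v_1\|_\infty\|v_3\|_\infty\|v_2v_4\|_2\ls K^{-1}N_1^{1/2}N^{-1}.
\]
This proves \eqref{claim}.

(ii) Here $u\in X^0$. For $(s,a)=(0,\frac12)$ the sum $\Sigma_2$ is bounded, and so is the part of $\Sigma_1$ where $N_1>cN$. In the remaining terms $N_1\le cN<N_2$, and we sum over $N_1$ before estimating. For each $N$ this leaves $O(1)$ products
\[
P_{\le cN}u\cdot P_{N_2}u\cdot P_{N_3}u\cdot P_Nu,\qquad cN<N_2\le N_3\le N.
\]
By \eqref{case2} and the summation in \eqref{schur}, it suffices to show that
\[
\|P_{\le cN}u\cdot P_Nu\|_2\le C_u\,N^{-1}\|P_Nu\|_{U^2}.
\]
The $U^2$ norm of $P_{\le cN}(\eta W^tf+v)$ is $\ls\|f\|_2+\|v\|_{X^{1/4}}$. So \eqref{bil} handles this part of $u$. For the boundary part, Lemma \ref{bdry} and \eqref{kato} give
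\[
\|P_{\le cN}\cB h\cdot P_Nu\|_2\ls\|\cB h\|_{L^2_xL^\infty_t}\|P_Nu\|_{L^\infty_xL^2_t}\ls\|h\|_{H^{1/3}}N^{-1}\|P_Nu\|_{U^2}.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{product}}
For $s=0$ the claim follows from $X^0\subset L^8$. Let $s>0$ and $s'=\min\{s,\frac14\}$, so that $r<s+3s'$. Let $S$ stand for either $P$ or $Q$. If $\|u\|_{Z^s}\le1$, then
\begin{equation}\label{two}
\|S_Nu\|_{L^\infty_xL^2_t}\ls N^{-1-s},\qquad\|S_{\le N}u\|_{L^6_xL^\infty_t}\ls N^{\frac13-s'}.
\end{equation}
For $S=P$ both bounds follow from \eqref{kato}. For $S=Q$ the first is contained in the $Y^s$ norm. The second holds for $Q_{\le N}P_{\le8N}u$, since the kernel of $Q_{\le N}$ is bounded in $L^1_t$. If $K>8N$, then $Q_{\le N}P_Ku$ has modulation comparable to $K^3$. Bernstein's inequality and \eqref{highmod} give
\[
\|Q_{\le N}P_Ku\|_{L^6_xL^\infty_t}\ls N^{3/2}K^{1/3}\|Q_{\le N}P_Ku\|_2\ls(N/K)^{3/2}K^{\frac13-s'}.
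\]
Summing over $K$ proves \eqref{two}.

Now normalize $\|u_j\|_{Z^s}=1$ and write
\[
u_1u_2u_3u_4=\sum_NG_N,\qquad G_N=\prod_jS_{\le N}u_j-\prod_jS_{\le N/2}u_j,
\]
with $S_{\le1/2}=0$. Each $G_N$ is a sum of four products, each containing one factor $S_Nu_j$. By \eqref{two} and H\"older's inequality, $\|G_N\|_2\ls N^{-s-3s'}$. The spectrum of $G_N$ lies in $|\xi|\ls N$ if $S=P$, and in $|\tau|\ls N^3$ if $S=Q$. Since $r<s+3s'$, the product is bounded in $L^2_tH^r_x$ and in $L^2_xH^{r/3}_t$. Hence it is bounded in $\cH^r$. \qed

\end{document}
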